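\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\Mod}{\operatorname{Mod}}

\title[Distortion and the Tits alternative: short proofs]{Short proofs of the
Hurtado--Militon theorems on distortion and the Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurtado and Militon proved that pure elements of the smooth mapping class group of a
surface relative to a Cantor set are undistorted. For the standard Cantor set they proved
that no element is distorted, and that every finitely generated subgroup has a finite orbit
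or contains a nonabelian free group. We give short proofs of all these results. The
two-dimensional part rests on one convexity argument for finite configurations, and the
dynamical part on one application of the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface, $K\subset S$ a Cantor set, and
$1\le r\le\infty$. Let $\M^r(S,K)$ be the group of orientation-preserving $C^r$
diffeomorphisms of $S$ preserving $K$, modulo $C^r$ isotopy relative to $K$. An element is
\emph{pure} if it fixes $K$ pointwise. For $0<\lambda<1/2$, let $C_\lambda\subset[0,1]$ be
the central Cantor set with ratio $\lambda$, placed in $S$ by a smooth embedding of $[0,1]$.

An element $f$ of a group is \emph{distorted} if it has infinite order and there is a finite
symmetric subset $T$ with $f\in\langle T\rangle$ and $|f^n|_T/n\to0$, where $|\cdot|_T$ is
word length. If $f$ is distorted, so are its nonzero powers and its homomorphic images of
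infinite order.

We prove the main theorems of Hurtado and Militon
\cite[Theorems 1.1, 1.2, 1.3 and 1.5]{HM}, for every $r$.

\begin{mainthm}\label{A}
If $S$ is closed and $K\subset S$ is any Cantor set, then no pure element is distorted in
$\M^r(S,K)$.
\end{mainthm}

\begin{mainthm}\label{B}
If $S$ is closed, then $\M^r(S,C_\lambda)$ has no distorted element.
\end{mainthm}

\begin{mainthm}\label{C}
A finitely generated subgroup of $\M^r(S,C_\lambda)$, or of a Higman--Thompson group $V_q$,
has a finite orbit on the Cantor set or contains a free group of rank two.
\end{mainthm}

\subsection*{Previous proofs}
The only proof of Theorem~\ref{A} that I know is the one in \cite{HM}. It starts from a
normal form of Franks and Handel and treats three cases by different methods. Pseudo-Anosov
pieces are detected by lengths of curves. Twists about essential curves are detected by an
adaptation of Alibegovi\'c's method \cite{Al} to the infinitely generated group
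$\pi_1(S\setminus K)$, together with a factorization of mapping classes. The remaining
twists are detected by the Franks--Handel spread \cite{FH} and a further case analysis.
Related results for asymptotically rigid mapping class groups of planar trees were obtained
in \cite{GLU}, using strand diagrams.

Theorems~\ref{B} and~\ref{C} also use Funar and Neretin's description of the
diffeomorphisms of $C_\lambda$ \cite{FN}, and the theory of revealing tree pairs
\cite{Br,Bl}. The simplest proof of Theorem~\ref{C} for $V_q$ that I know is Gilabert Vio's
\cite{GV}, which treats groups of tree almost automorphisms more generally. It rests on two
structure theorems. One is the existence of revealing pairs \cite{GL}, from which the
dynamics of a single element is then derived. The other is Le Boudec and Wesolek's theorem
on groups of elliptic elements \cite{LW}. Malicet and Militon \cite{MM} prove a
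generalization using random walks and Sacksteder's theorem.

\subsection*{What is new}
The theorems are not new. The contribution consists of two simplifications.

\begin{enumerate}
\item Theorem~\ref{A} is reduced in one step to the classical case of finitely many marked
points. The obstacle is that the elements of $T$ need not preserve any finite subset of $K$.
Lemma~\ref{transfer} shows that forgetting all but finitely many points of $K$ is
nevertheless Lipschitz for word lengths. This removes the infinitely generated free group,
the factorization, the spread, and all case distinctions about twist curves.

\item Revealing pairs and the Le Boudec--Wesolek theorem are both replaced by
Lemma~\ref{zoom}, whose proof takes a few lines. We apply it to a single element, and then
to a generating set. Apart from the ping-pong lemma and Neumann's lemma, the resulting proof
of Theorem~\ref{C} quotes nothing.
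\end{enumerate}

Several ideas are borrowed. The cocycle in Lemma~\ref{transfer}, and the principle that it
is bounded for a diffeomorphism, go back to Gambaudo and Ghys \cite{GG}; see \cite{BM} for a
version with values in mapping class groups. Lemma~\ref{zoom} is a Sacksteder-type expansion
argument, and such an argument is applied to a minimal set in the last lemma of \cite{HM}.
Case~2 of Proposition~\ref{tits} follows the scheme of \cite{HM} as streamlined in \cite{GV}
(where ideas of Le Boudec and Matte Bon are credited) and in \cite{MM}.

No result of \cite{HM}, \cite{GV} or \cite{FN} is assumed. The classical theorem for
finitely many marked points is stated as (S4) below. So that no work is hidden there, the
appendix derives it from Nielsen--Thurston theory, which \cite{HM} also uses.

\section{Proof of Theorem \ref{A}}

Let $S$ be closed. For a finite set $F\subset S$, let $\Mod(S,F)$ be the usual mapping class
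group of $S$ with marked set $F$. If $F\subset K$ and $f\in\M^r(S,K)$ preserves $F$, write
$f_F$ for its class in $\Mod(S,F)$. We use the following standard facts.

\begin{itemize}
\item[(S1)] $K$ is covered by the interiors of finitely many disjoint, arbitrarily small,
smooth closed discs, each meeting $K$. (Thicken the pieces of a fine clopen partition to
disjoint subsurfaces, fill in the holes, and keep the maximal discs.) Joining the discs by
bands shows that $K$ lies in an open disc. We identify this open disc smoothly with $\R^2$.

\item[(S2)] A path $\gamma$ of $m$-element subsets of $S$ extends to an ambient isotopy
starting at the identity. Up to isotopy relative to $\gamma(0)$, its final map $P(\gamma)$
depends only on the homotopy class of $\gamma$ with fixed endpoints. Concatenation of paths
corresponds to composition, and $P(g\gamma)=gP(\gamma)g^{-1}$ for any homeomorphism $g$
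\cite[\S9.1]{FM}.

\item[(S3)] Let $D$ be a union of at least three disjoint smooth closed discs, and let $F$
consist of two interior points of each. A $C^r$ diffeomorphism that is the identity near $D$
and is trivial in $\Mod(S,F)$ is $C^r$ isotopic to the identity relative to $D$. This is
\cite[Theorem 3.18]{FM}, together with the equivalence of smooth and topological isotopy on
compact surfaces.

\item[(S4)] If $F$ is finite and $|F|\ge4$, then $\Mod(S,F)$ has no distorted element
(\cite{FLM,Al}; see the appendix).
\end{itemize}

\begin{lemma}\label{detect}
For every pure $f\in\M^r(S,K)$ there is a finite $F\subset K$, with $|F|\ge4$, such that
$f_F$ has the same order as $f$.
\end{lemma}

\begin{proof}
We first make a representative $f$ the identity near $K$, by an argument attributed to
Handel in \cite{HM}. Near $K$, put $f_t=(1-t)\,\mathrm{id}+tf$ for $0\le t\le1$. At
$p\in K$, the derivative $Df(p)$ fixes a limit of secant directions of $K$. Its eigenvalues
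are therefore $1$ and $\det Df(p)>0$, so every $Df_t(p)$ is invertible. Thus
$(t,z)\mapsto(t,f_t(z))$ is a local diffeomorphism along the compact set $[0,1]\times K$. It
fixes this set pointwise, so it is a diffeomorphism on a neighbourhood of it.

Multiply the $C^r$ vector field $(f-\mathrm{id})\circ f_t^{-1}$ by a cut-off function equal
to $1$ near $K$. The resulting flow $\varphi_t$ on $S$ agrees with $f_t$ near $K$. Hence
$\varphi_t^{-1}f$ is an isotopy, relative to $K$, from $f$ to a map that is the identity on
an open neighbourhood of $K$. Choose at least three discs as in (S1) inside this
neighbourhood, and let $F$ consist of two points of $K$ in each. By (S3), $f_F^n=1$ implies
$f^n=1$ in $\M^r(S,K)$.
\end{proof}

\begin{lemma}\label{transfer}
Let $F\subset K$ be finite and let $T\subset\M^r(S,K)$ be finite and symmetric. There is a
finite symmetric set $T'\subset\Mod(S,F)$ such that every $f\in\langle T\rangle$ preserving
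$F$ satisfies $f_F\in\langle T'\rangle$ and $|f_F|_{T'}\le|f|_T$.
\end{lemma}

\begin{proof}
Let $m=|F|$. Listing points in lexicographic order identifies the $m$-element subsets of
$\R^2$ with the points of
\[
\mathcal C=\{x\in(\R^2)^m: x_1<_{\rm lex}\dots<_{\rm lex}x_m\}.
\]
This set is convex. For $x,y\in\mathcal C$, let $P_{x,y}$ be the map given by (S2) for the
straight segment from $x$ to $y$. By convexity, $P_{y,z}P_{x,y}=P_{x,z}$, where equalities
are understood up to isotopy relative to the marked points. For $g\in\M^r(S,K)$ and an
$m$-element set $x\subset K$, define
\[
c(g,x)=P_{gx,F}\;g\;P_{F,x}\in\Mod(S,F).
\]
Then $c(gh,x)=c(g,hx)\,c(h,x)$, and $c(f,F)=f_F$ whenever $f$ preserves $F$. So the set $T'$
of all $c(g,x)$ with $g\in T$ is symmetric and satisfies the required inequality. It remains
to prove that \emph{for fixed $g$, the function $c(g,\cdot)$ takes finitely many values}.

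Fix a diffeomorphism representing $g$, and suppose that $c(g,x^1),c(g,x^2),\dots$ are
pairwise distinct. After passing to a subsequence, the lexicographic order of
$g(x^k_1),\dots,g(x^k_m)$ is independent of $k$, and
\[
x^k_i\to p_i\in K,\qquad
\frac{x^k_i-x^k_j}{\|x^k_i-x^k_j\|}\to u_{ij}\quad(i<j).
\]
Define nonzero vectors $v_{ij}=g(p_i)-g(p_j)$ if $p_i\ne p_j$, and $v_{ij}=Dg(p_i)u_{ij}$ if
$p_i=p_j$. The set
\[
Q=\{w\in(\R^2)^m:\langle w_i-w_j,\,v_{ij}\rangle>0\text{ for all }i<j\}
\]
is convex and consists of tuples of distinct points.

Put $x=x^k$, $y=x^{k+1}$ and $z(t)=(1-t)x+ty$ for $0\le t\le 1$. We claim that, for large
$k$, the path $g(z(t))$ lies in $Q$. If $p_i\neq p_j$, the $(i,j)$ inequality holds by
continuity. If $p_i=p_j$, note that $z_i(t)-z_j(t)$ is a convex combination of $x_i-x_j$ and
$y_i-y_j$, so its direction tends to $u_{ij}$ uniformly in $t$. The inequality then holds
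because $g$ is $C^1$:
\[
g(a)-g(b)=Dg(p_i)(a-b)+o(\|a-b\|)\qquad\text{as }a,b\to p_i.
\]

Since $Q$ is convex, the path $g(z(t))$ is homotopic in $Q$ to its chord. The two ends of
this chord have the same lexicographic order. As a path of sets, it is therefore the segment
from $gx$ to $gy$ in $\mathcal C$. By (S2), $gP_{x,y}=P_{gx,gy}\,g$, and so
\[
c(g,y)=P_{gy,F}\;g\;P_{x,y}P_{F,x}=P_{gy,F}P_{gx,gy}\;g\;P_{F,x}=c(g,x),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $f$ is pure and distorted. Lemma~\ref{detect} gives $F$ such that $f_F$ has
infinite order. By Lemma~\ref{transfer}, applied to the powers of $f$, the element $f_F$ is
distorted in $\Mod(S,F)$. This contradicts (S4).
\end{proof}

\section{Thompson groups}

Let $q\ge2$ and $X=\{0,\dots,q-1\}^{\N}$. A \emph{cylinder} is a set $I=uX$, where $u$ is a
finite word. Its size is $|I|=q^{-\operatorname{length}(u)}\le1$. Two cylinders are nested
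or disjoint, and only finitely many have size above a given positive number.

The \emph{affine} maps from $uX$ onto $vX$ are $u\xi\mapsto v\xi$ and
$u\xi\mapsto v\bar\xi$, where the bar replaces each letter $i$ by $q-1-i$. Inverses,
compositions, and restrictions to subcylinders of affine maps are affine. Let $V_q^\pm$ be
the group of homeomorphisms of $X$ that are affine on some cylinder around each point. By
compactness, each of them is affine on all but finitely many cylinders. The group $V_q$ is
the subgroup in which no bars occur. If $g$ is affine on $I\ni x$, its \emph{slope} at $x$
is $g'(x)=|gI|/|I|$. Slopes obey the chain rule.

Let $T\subset V_q^\pm$ be finite, and let $T^*$ be the monoid it generates. Call $x\in X$
\emph{regular for $T$} if $x$ lies in a cylinder on which every element of $T^*$ is affine.

\begin{lemma}\label{zoom}
There is a finite family $\mathcal B$ of cylinders with the following property. If $x$ is
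not regular for $T$, there are $B\in\mathcal B$, cylinders
$I_1\supsetneq I_2\supsetneq\cdots$ containing $x$, and elements $g_k\in T^*$ mapping $I_k$
affinely onto $B$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the cylinders on which some element of $T$ is not affine. For
each cylinder $I\ni x$, take a shortest word $tg$, with $t\in T$ and $g\in T^*$, that is not
affine on $I$. Then $g$ is affine on $I$ and $gI\in\mathcal B$. Infinitely many $I$ give the
same member of $\mathcal B$.
\end{proof}

The case $T=\{a\}$ gives the dynamics of a single element.

\begin{lemma}\label{one}
For each $a\in V_q^\pm$ there is a finite set $E_a\subset X$ such that:
\begin{enumerate}
\item[(i)] each $x\in E_a$ satisfies $a^px=x$ and $(a^p)'(x)\ne1$ for some $p\ge1$;
\item[(ii)] each $x\notin E_a$ lies in a cylinder $I$ such that either a positive power of
$a$ is the identity on $I$, or every neighbourhood of $E_a$ contains $a^nI$ for all
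large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J(a)$ be the set of points that are not regular for $\{a\}$, and put
$E_a=J(a)\cup J(a^{-1})$.

Let $x\in J(a)$. Lemma~\ref{zoom} gives affine maps $a^{n_k}\colon I_k\to B$. The exponents
$n_k\ge0$ are distinct, so we may assume that they increase. With $p=n_2-n_1$, the map
$a^{-p}$ sends $I_1$ affinely onto $I_2\subsetneq I_1$. Hence the cylinders $a^{-jp}I_1$
shrink to a point $z$ with $a^pz=z$ and $(a^p)'(z)>1$. As $I_1=a^{-n_1}B$, the sets
$a^{-n}B$ accumulate, as $n\to\infty$, exactly on the finite orbit of $z$. So this orbit
depends only on $B$. It contains $x$, because $x\in a^{-n_k}B$ for all $k$. Since
$\mathcal B$ is finite, $J(a)$ is finite and its points satisfy (i). The same holds for
$J(a^{-1})$.

Now let $x\notin E_a$, and take a cylinder $I\ni x$ on which all $a^n$, $n\ge0$, are affine.
If two of the cylinders $a^nI$ coincide, then $a^pI=I$ for some $p\ge1$, and $a^{2p}$ is the
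identity on $I$. Otherwise $|a^nI|\to0$, and it suffices to show that any point $y$ at which
the $a^nI$ accumulate lies in $J(a^{-1})$. If it does not, all $a^{-n}$ are affine on some
cylinder $I'\ni y$. For infinitely many $n$ we have $a^nI\subset I'$, and along these $n$ we
get $|a^{-n}I'|=|I'|\,|I|/|a^nI|\to\infty$, which is absurd.
\end{proof}

The slope argument of \cite[\S8]{Bl} now applies directly.

\begin{cor}\label{Vdist}
The group $V_q^\pm$ has no distorted element.
\end{cor}

\begin{proof}
If $E_a$ is empty, then $a$ has finite order by (ii) and compactness. Otherwise take $x$ and
$p$ as in (i). If $a\in\langle T\rangle$ with $T$ finite and symmetric, the chain rule gives
\[
0<n\,|\log(a^p)'(x)|\le|a^{pn}|_T\cdot\max_{t\in T,\;y\in X}|\log t'(y)|
\qquad(n\ge1).\qedhere
\]
\end{proof}

\begin{prop}\label{tits}
A finitely generated group $\Gamma\le V_q^\pm$ has a finite orbit on $X$ or contains a free
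group of rank two.
\end{prop}

\begin{proof}
Let $U_a$ be the set of points near which some positive power of $a$ is the identity. Since
$gU_a=U_{gag^{-1}}$, the compact set $\Lambda=\bigcap_{a\in\Gamma}\overline{U_a}$ is
$\Gamma$-invariant.

\smallskip
\emph{Case 1: $\Lambda\neq\emptyset$.} Let $T$ be a finite symmetric generating set. Every
$x\in\Lambda$ is regular for $T$. Otherwise, in the notation of Lemma~\ref{zoom}, the
element $a=g_2^{-1}g_1$ would map $I_1$ affinely onto $I_2\subsetneq I_1$. All its positive
powers would have slope less than $1$ on $I_1$, so this neighbourhood of $x$ would
miss $U_a$.

Hence $\Lambda$ is covered by finitely many cylinders on which all elements of $\Gamma$ are
affine. Let $\delta$ be the least of their sizes. Then $g'\le1/\delta$ on $\Lambda$ for all
$g\in\Gamma$. Applying this to $g^{-1}$ and using invariance, we get $g'\ge\delta$ on
$\Lambda$. Take $x\in\Lambda$ and a cylinder $I\ni x$ of the cover. Then $|gI|\ge\delta^2$
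for all $g\in\Gamma$. So there are only finitely many affine maps $g|_I$, and the orbit of
$x$ is finite.

\smallskip
\emph{Case 2: $\Lambda=\emptyset$.} By compactness there are $a_1,\dots,a_k\in\Gamma$ with
$U_{a_1}\cap\dots\cap U_{a_k}=\emptyset$. Put $E=E_{a_1}\cup\dots\cup E_{a_k}$, and suppose
that $\Gamma$ has no finite orbit. Neumann's lemma \cite[Lemma 4.1]{Ne} says that, in an
action without finite orbits, any finite set can be moved off any other. So there are
$t_1,\dots,t_4\in\Gamma$ and an open set $N\supset E$ such that $t_1N,\dots,t_4N$ are
pairwise disjoint.

Let $Z=E\cup(X\setminus N)$. We construct $h_0,\dots,h_k\in\Gamma$ such that
\begin{equation}\label{ind}
\{x\in Z: h_ix\notin N\}\subset(X\setminus N)\cap U_{a_1}\cap\dots\cap U_{a_i}.
\end{equation}
Take $h_0=1$. Given $h_{i-1}$, put $a=a_i$ and $N'=h_{i-1}^{-1}N$. By \eqref{ind}, the open
set $N'$ contains $E$. Cover the compact set $Z\setminus E_a$ by finitely many cylinders
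from Lemma~\ref{one}(ii), and recall that the points of $E_a$ are periodic. For $n$ large
and sufficiently divisible, every $x\in Z$ then satisfies
\[
a^nx\in N',\qquad\text{or}\qquad x\in U_a\ \text{ and }\ a^nx=x.
\]
Put $h_i=h_{i-1}a^n$. If $x\in Z$ and $h_ix\notin N$, the second alternative holds, so
$x\in U_a$ and $h_{i-1}x\notin N$. This proves \eqref{ind}.

For $i=k$ we obtain $h_k(X\setminus N)\subset N$; in particular $N\neq\emptyset$. The
elements $b_1=t_2h_kt_1^{-1}$ and $b_2=t_4h_kt_3^{-1}$ satisfy
\[
b_1(X\setminus t_1N)\subset t_2N,\qquad b_2(X\setminus t_3N)\subset t_4N.
\]
So the nonzero powers of $b_1$ map $t_3N\cup t_4N$ into $t_1N\cup t_2N$, and those of $b_2$
do the reverse. By the ping-pong lemma, $b_1$ and $b_2$ freely generate a free group.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

Identify $C=C_\lambda$ with $\{0,1\}^{\N}$ in the usual way. The affine maps between two
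cylinders are then the restrictions of the two real affine maps carrying one onto the other.
The following fact is due to Funar and Neretin \cite{FN}; we give a direct proof.

\begin{lemma}\label{affine}
A $C^1$ diffeomorphism $g$ of $S$ preserving $C$ restricts to an element of $V_2^\pm$.
\end{lemma}

\begin{proof}
Use a chart in which $C$ lies on the first coordinate axis, and fix $p\in C$. As distinct
points $x,y\in C$ tend to $p$, the real number $(g(y)-g(x))/(y-x)$ tends to a limit
$\mu\neq0$. So $g$ is strictly monotone on some cylinder $I_0\ni p$. The set $gI_0$ is open
in $C$, so it contains a cylinder around $g(p)$. Hence, if $I\ni p$ is a small enough
cylinder and $x,y\in I$, then $g$ maps the part of $C$ between $x$ and $y$ monotonically
onto the part between $g(x)$ and $g(y)$. In particular it matches the gaps of these two
parts.

All gaps of $C$ have lengths of the form $(1-2\lambda)\lambda^n$. So the difference quotient
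of $g$ across a gap of $I$ lies in $\pm\lambda^{\Z}$, which is closed and discrete in
$\R\setminus\{0\}$. After shrinking $I$, this quotient equals $\mu$ for every gap of $I$.
Since $C$ has Lebesgue measure zero, summing over gaps gives $g(y)-g(x)=\mu(y-x)$ on $I$.
This affine map takes the middle gap of $I$ to a gap, which is the middle gap of some
cylinder $I'$. Both $I$ and $I'$ are similar copies of the symmetric set $C$, so $gI=I'$.
\end{proof}

We thus have a restriction homomorphism $\M^r(S,C)\to V_2^\pm$, whose kernel consists of the
pure elements.

\begin{proof}[Proof of Theorem~\ref{B}]
If $f$ is distorted, its image in $V_2^\pm$ has finite order by Corollary~\ref{Vdist}. Then
a positive power of $f$ is pure and distorted, contrary to Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For subgroups of $V_q$ this is Proposition~\ref{tits}. For a subgroup of $\M^r(S,C)$, apply
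that proposition to its image in $V_2^\pm$. The orbits are the same, and any lifts of a free
basis again generate freely.
\end{proof}

Corollary 1.4 of \cite{HM} follows as it does there. If an arbitrary subgroup of $\M^r(S,C)$
contains no free group of rank two, then each of its finitely generated subgroups preserves
a probability measure on $C$. By weak-$*$ compactness, so does the whole subgroup.

\appendix
\section{The classical fact (S4)}

This appendix is not new. It is Alibegovi\'c's argument \cite{Al} for a free group of finite
rank, specialized to surfaces.

The group $\Mod(S,F)$ acts by outer automorphisms on the free group
$\pi=\pi_1(S\setminus F)$. Fix a basis. For $w\neq1$, let $A_w$ be its axis in the Cayley
tree and $\ell(w)$ its cyclically reduced length. Let $\rho(w)$ be the largest integer $k$
such that $A_w\cap A_u$ has at least $k\,\ell(u)$ edges for some $u$ not commuting with $w$.
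It is finite, since an overlap of length $\ell(u)+\ell(w)$ forces $u$ and $w$ to commute.
Both $\ell$ and $\rho$ are conjugacy invariants.

\emph{Each automorphism $\psi$ of $\pi$ changes $\log\ell$ and $\rho$ by bounded amounts.}
For $\log\ell$ this is clear. As $\psi$ is a quasi-isometry of the tree, the Morse lemma
gives an integer $L$ such that, for all $w$, it sends the vertices of $A_w$ to within
distance $L$ of $A_{\psi(w)}$. If $u$ realizes $k=\rho(w)\ge1$, there is a vertex $v$ with
$v,u^kv\in A_w$. The segment from $\psi(v)$ to $\psi(u)^k\psi(v)$ contains
$k\,\ell(\psi(u))$ edges of $A_{\psi(u)}$, and all but at most $2L$ of its edges lie in
$A_{\psi(w)}$. So $\rho(\psi(w))\ge\rho(w)-2L$. The reverse bound follows by considering
$\psi^{-1}$.

Given $\phi\in\Mod(S,F)$ of infinite order, it therefore suffices to find $w$ such that
$\log\ell(\phi^nw)$ or $\rho(\phi^nw)$ grows at least linearly. By the Nielsen--Thurston
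classification, after passing to a power, either $\phi$ is pseudo-Anosov on an invariant
subsurface, or it is a product $\prod_j\tau_{\gamma_j}^{k_j}$ of nonzero powers of Dehn
twists about disjoint, non-isotopic essential curves. In the first case, $\ell(\phi^nw)$
grows exponentially for an essential curve $w$ in that subsurface \cite{FLP}.

In the second case, choose a simple closed curve $w$ with geometric intersection number
$i(w,\gamma_1)>0$. The standard twist inequality \cite[Lemma 4.2]{Iv} gives
\[
i(\phi^nw,w)\ge\sum_j(n|k_j|-2)\,i(w,\gamma_j)^2 .
\]
Since $i(\cdot,w)$ is at most a constant times $\ell(\cdot)$, the length $\ell(\phi^nw)$
grows at least linearly. Twisting inserts a power of a loop at each crossing, so $\phi^nw$
is represented by $b_1u_1^n\cdots b_su_s^n$, with fixed reduced words $b_i$ and fixed
cyclically reduced words $u_i$. Its cyclic reduction $w_n$ is a concatenation of one subword
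from each of these $2s$ factors. Hence there is $\varepsilon>0$ such that, for large $n$,
the word $w_n$ contains some $u_i^k$ with $k\ge\varepsilon n$. For large $n$, no conjugate
of $u_i$ commutes with $w_n$, because $w_n$ is longer than $u_i$ and, representing a simple
curve, is not a proper power. So $\rho(\phi^nw)\ge\varepsilon n$. \qed

\end{document}
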